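\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{quoted}{Theorem}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cHom}{\mathcal Hom}
\DeclareMathOperator{\ch}{ch}
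\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spl}{Spl}
\newcommand{\tors}{\mathrm{tors}}

\begin{document}

\title{The Arcara--Bertram Moduli Spaces by Counting Ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Arcara and Bertram on smooth, proper moduli spaces of Bridgeland-stable objects with invariants $(0,H,H^2/2)$ on a $K$-trivial surface of Picard number one. Properness passes across a wall for a topological reason, so neither flops nor semistable reduction are needed. The Mukai flops are recovered afterwards. We also show that the original statement needs one correction: on a K3 surface of genus at least three, the universal coherent sheaf exists only as a twisted sheaf.
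\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $S$ be a complex K3 surface whose Picard group is generated by an ample class $H$. Tilting the coherent sheaves on $S$ at the slope of $H/2$ produces an abelian category $\cA^\#$ inside the bounded derived category $\cD(S)$. Following Bridgeland \cite{Bri08}, each central charge
$$Z_t(E)=-\int_S e^{-(\frac12+it)H}\ch(E),\qquad t>0,$$
singles out the \emph{$t$-stable} objects of $\cA^\#$. We consider those of class
$$\ch(E)=v:=(0,H,H^2/2).$$
For large $t$ they are the rank one torsion-free sheaves on the curves in $|H|$. Some of them are exchanged for new objects each time $t$ passes a \emph{critical value}
$$t_d=\sqrt{\frac14-\frac{2d}{H^2}},\qquad d\in\bZ,\quad 0\le d<\frac{H^2}8 .$$

The main theorem of Arcara and Bertram \cite[Theorem 5.1]{AB} says that for every non-critical $t>\frac16$, the $t$-stable objects of class $v$ have a smooth, proper moduli space $\cM_t$, and that the universal family on $S\times\cM_t$ is a coherent sheaf, although its fibers need not be. We prove this as Theorem \ref{main}, for K3 and abelian surfaces at once.

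\medskip

The hard part is properness, and three routes to it are known. Arcara and Bertram build each space from the previous one by a Mukai flop. They modify the universal sheaf on a blow-up, descend it by Orlov's theorem, and compare the result with a moduli stack. The second route combines Toda's boundedness and openness theorems \cite{Tod08} with the semistable reduction theorem of Abramovich and Polishchuk \cite{AP06}, which rests on $t$-structures over a base. It has grown into a general theory \cite{AHH23,HR25,LLL26}. The third, due to Minamide, Yanagida and Yoshioka \cite{MYY14} and extended by Bayer and Macr\`\i\ \cite{BM14}, moves the stability condition until a Fourier--Mukai transform turns the stable objects into stable (twisted) sheaves. It also gives projectivity. The recent general projectivity theorems \cite{MY26,NTT26} take properness as an input.

\medskip

Our observation is that here properness follows from separatedness and a dimension count. Think of deleting one point from a compact Riemann surface. What remains has a single end. If a point is now added so as to give a Hausdorff Riemann surface, it has to close up that end, and the result is compact.

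The same thing happens at a wall. The moduli spaces on the two sides are Hausdorff manifolds sharing an open set $U$. In each of them, the complement of $U$ is the image of a connected projective variety of smaller dimension. If the first space is compact, then $U$ has a single end, and the second space has to close it up (Lemma \ref{ends}). We never need to find the limit of a family of stable objects, or even to know that these objects are bounded.

\medskip

The proof occupies \S\S2--5. Its inputs are Bogomolov's inequality, Serre duality, semicontinuity, the classical moduli spaces of sheaves, and the algebraic space of all simple complexes \cite{Ina02,Lie06}. The last of these involves no stability, and \cite{AB} relies on it too. We use no Harder--Narasimhan filtrations for $Z_t$, no $t$-structures in families, no elementary modifications and no Fourier--Mukai transforms. The description of the walls in \S3 is due to Arcara and Bertram, but we prove what we need of it. In \S6, which the main theorem does not depend on, we recover their result that the wall-crossings are Mukai flops.

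\medskip

Two comments on the statement are needed. First, ``space'' means algebraic space, which is what a Mukai flop produces in general. Projectivity is not part of the theorem, and we do not prove it. Second, \cite{AB} asserts that the universal sheaf is an ordinary, untwisted sheaf. On a K3 surface this is true if $H^2=2$ and \emph{false} otherwise, already for $t>\frac12$. We prove both facts in \S7. So the theorem has to be stated with a twisted sheaf, and that is the only change we make.

\section{Pure Objects and Atoms}

From now on $S$ is either a K3 surface with $\Pic(S)=\bZ[H]$, or an abelian surface with $\NS(S)=\bZ[H]$ and $H^2\ge4$. The ample divisor $H$ may be taken effective. We put $q=\dim\Pic^0(S)$, so that $\chi(\cO_S)=2-q$. Chern classes are taken up to numerical equivalence, and $\cH^i$ denotes cohomology sheaves.

For $E\in\cD(S)$ of rank $r$ with $c_1(E)=cH$, we have $Z_t(E)=\rho_t(E)+it\frac{H^2}2\ell(E)$, where
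$$\ell(E)=2c-r\qquad\text{and}\qquad\rho_t(E)=-\ch_2(E)+\frac{H^2}2\Big(c+r\big(t^2-\tfrac14\big)\Big).$$
In particular $\ell(v)=2$ and $\rho_t(v)=0$.

\begin{defi}
Let $\cT$ consist of the sheaves whose quotients of positive rank all have $\ell>0$. Let $\cF$ consist of the torsion-free sheaves whose subsheaves all have $\ell\le0$. The tilt at this torsion pair is the abelian category \cite{HRS96}
$$\cA^\#=\{E\in\cD(S)\mid \cH^{-1}(E)\in\cF,\ \cH^0(E)\in\cT,\ \cH^i(E)=0\text{ otherwise}\}.$$
\end{defi}

Bogomolov's inequality \cite[Theorem 3.4.1]{HL} says that $\ch_2(F)\le c_1(F)^2/2r$ for a slope-semistable torsion-free sheaf $F$ of rank $r$. Equivalently:
\begin{equation}\label{bog}
\rho_t(F)\ge\frac{H^2}2\Big(rt^2-\frac{\ell(F)^2}{4r}\Big).
\end{equation}

We have $\ell\ge0$ on $\cA^\#$. Call $N\in\cA^\#$ \emph{null} if $\ell(N)=0$. In that case $\cH^0(N)$ has finite length, and $\cH^{-1}(N)$ is zero or semistable with $\ell=0$. So by \eqref{bog}:
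\begin{equation}\label{null}
\rho_t(N)<0\quad\text{for every nonzero null object }N.
\end{equation}
Put $\mu_t=-\operatorname{Re}Z_t/\operatorname{Im}Z_t$, with the value $+\infty$ on nonzero null objects. An object $E\in\cA^\#$ with $\ell(E)>0$ is \emph{$t$-stable} if $\mu_t(K)<\mu_t(E)$ whenever $0\ne K\subsetneq E$.

\begin{defi}
An object of $\cA^\#$ is \emph{pure} if it has no nonzero null subobject, or equivalently receives no nonzero map from a null object. An \emph{atom} is a pure object with $\ell=1$.
\end{defi}

Atoms have odd rank. Subobjects and extensions of pure objects are pure. The subobjects of a sheaf in $\cT$ are sheaves, so it is pure if it has no zero-dimensional subsheaf.

\begin{lem}\label{basic}
Let $t>0$.
\begin{enumerate}
\item[(a)] Atoms are $t$-stable.
\item[(b)] An object $E$ of class $v$ is $t$-stable if and only if it is pure and $\rho_t(A)>0$ for every atom $A\subset E$.
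\item[(c)] \textup{(Schur)} A nonzero map $E\to F$ of $t$-stable objects with $\mu_t(E)\ge\mu_t(F)$ is an isomorphism. In particular $\Hom(E,E)=\bC$.
\end{enumerate}
\end{lem}

\begin{proof}
A nonzero null subobject always destabilizes. By \eqref{null}, a proper subobject with null quotient never does. This gives (a) and (b). In (c), the image $I$ satisfies $\mu_t(E)\le\mu_t(I)\le\mu_t(F)$, with equalities only if $E=I=F$.
\end{proof}

Consider the involution
$$\bD E=R\cHom(E,\cO_S(H))[1].$$
It preserves $\ell$ and changes the signs of the rank and of $\rho_t$. Call $E$ \emph{two-term} if it is isomorphic to a complex of vector bundles in degrees $-1$ and $0$. Equivalently, the derived fibers $E|_x$ at the points $x\in S$ have cohomology only in these degrees. If $E$ is two-term, then so is $\bD E$, and $\cH^{-1}(E)=\cHom(\cH^0(\bD E),\cO_S(H))$. The functor $\cHom(-,\cO_S(H))$ exchanges torsion-free quotients with saturated subsheaves and changes the sign of their $\ell$. So for two-term $E$:
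\begin{equation}\label{neg}
\cH^0(\bD E)\in\cT\iff\text{every nonzero subsheaf of }\cH^{-1}(E)\text{ has }\ell<0.
\end{equation}

\begin{lem}\label{pure}
An object $E\in\cD(S)$ is a pure object of $\cA^\#$ if and only if it is two-term and both $\cH^0(E)$ and $\cH^0(\bD E)$ lie in $\cT$. In particular, $\bD$ preserves atoms.
\end{lem}

\begin{proof}
Recall that $\Ext^j(\cO_x,E)\cong H^{j-2}(E|_x)$. If $E$ is pure, this vanishes for $j\le0$, so $E$ is two-term. A nonzero subsheaf $F\subset\cH^{-1}(E)$ with $\ell(F)=0$ would give a nonzero map $F[1]\to E$ from a null object. So $\cH^0(\bD E)\in\cT$ by \eqref{neg}.

Conversely, the conditions imply $E\in\cA^\#$ by \eqref{neg}. If $N\subset E$ is null, then $\cH^{-1}(N)\subset\cH^{-1}(E)$ has $\ell=0$, so it vanishes. Thus $N$ is a sheaf of finite length. But $\Hom(\cO_x,E)=0$ for all $x$, so $N=0$.
\end{proof}

Let $S[d]$ be the Hilbert scheme of $d$ points. The fine moduli space
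$$X_d=\Pic^0(S)\times S[d]$$
of rank one sheaves $L\otimes\cI_Z(H)$ is a smooth, connected projective variety of dimension $2d+q$. Its points are atoms, and
$$\rho_t(A)=d+\frac{H^2}2\big(t^2-\tfrac14\big)\qquad\text{for }A\in X_d.$$
This increases with $t$, and vanishes only at $t=t_d$.

\begin{lem}\label{atoms}
Let $A$ be an atom and $t>\frac16$.
\begin{enumerate}
\item[(a)] If $\rk(A)>0$ and $\rho_t(A)\le0$, then $A\in X_d$ for some $d$.
\item[(b)] If $\rho_t(A)=0$, then $t=t_d$ for some $d$, and $A$ or $\bD A$ lies in $X_d$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The sheaf $\cH^0(A)\in\cT$ has positive rank, so $\ell(\cH^{-1}(A))=\ell(\cH^0(A))-1\ge0$. By \eqref{neg}, $A$ is a sheaf. A subsheaf $F\subset A$ of smaller rank has $\ell(F)=1-\ell(A/F)\le0$. So the torsion of $A$ has finite length, hence is zero, and $A$ is slope-stable. Now \eqref{bog} gives $\rk(A)\le\frac1{2t}<3$, and the rank is odd.

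(b) Apply (a) to $A$ or to $\bD A$.
\end{proof}

\begin{rem}
Derived duals, and objects whose charge has the least positive imaginary part, are familiar tools. See \cite[\S3]{AB} and \cite{BMT14}.
\end{rem}

\section{Stable Objects and Walls}

We first express stability by conditions that are visibly open.

\begin{pro}\label{criterion}
Let $t>\frac16$ be non-critical, and let $k$ be the number of critical values greater than $t$. An object $E\in\cD(S)$ of class $v$ is a $t$-stable object of $\cA^\#$ if and only if:
\begin{enumerate}
\item[(i)] $E$ is two-term and $\rk\cH^0(E)\le1$;
\item[(ii)] $\Hom(E,L)=\Hom(\bD E,L)=0$ for all $L\in\Pic^0(S)$;
\item[(iii)] $\Hom(A,E)=0$ for all $A\in X_d$ with $d<k$, and $\Hom(E,A)=0$ for all $A\in X_k$.
\end{enumerate}
\end{pro}

\begin{proof}
Note that $\rho_t$ is negative on $X_d$ for $d<k$, and positive for $d\ge k$.

Suppose $E$ is $t$-stable. Schur's lemma gives (iii). By Lemma \ref{pure}, $E$ is two-term, and (ii) holds because $L\in\cF$. If $\cH^0(E)$ has positive rank, then so does $\cH^{-1}(E)$. By \eqref{neg}, the sheaf $Q=\cH^0(E)/\tors$ then satisfies
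$$0<\ell(Q)\le2+\ell(\cH^{-1}(E))\le1 .$$
So $Q$ is an atom. It receives a nonzero map from $E$, so $\rho_t(Q)<0$. By Lemma \ref{atoms}, $Q\in X_d$ for some $d<k$. This proves (i).

Now assume (i)--(iii). The sheaves $\cH^0(E)$ and $\cH^0(\bD E)$ have the same rank, which is at most one. If either were not in $\cT$, it would have a torsion-free quotient of rank one with $c\le0$. That quotient embeds in some $L\in\Pic^0(S)$, against (ii). So $E$ is pure by Lemma \ref{pure}.

Suppose $A\subset E$ is an atom with $\rho_t(A)\le0$. If $\rk(A)>0$, then $A\in X_d$ with $d<k$, against (iii). Otherwise $B=E/A$ has positive rank, $\ell(B)=1$ and $\rho_t(B)\ge0$. The sheaf $Q=\cH^0(B)/\tors$ is a nonzero quotient of $\cH^0(E)$, so it has rank one and $\ell(Q)>0$. The surjection $B\to Q$ in $\cA^\#$ therefore has null kernel. Hence $\ell(Q)=1$, and $\rho_t(Q)\ge0$ by \eqref{null}. So $Q\in X_d$ with $d\ge k$, and $Q$ is a subsheaf of a member of $X_k$. This again contradicts (iii).
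\end{proof}

\begin{cor}\label{large}
For $t>\frac12$, the $t$-stable objects of class $v$ are the sheaves of class $v$ with no zero-dimensional subsheaf.
\end{cor}

\begin{proof}
Here $k=0$, so the proof of (i) shows that a stable $E$ has $\rk\cH^0(E)=0$. Hence $\cH^{-1}(E)=0$. Conversely, such a sheaf is pure. The atoms in it are sheaves, so they have positive rank, and they have $\rho_t>0$ by Lemma \ref{atoms}(a).
\end{proof}

The critical values cut $(\frac16,\infty)$ into finitely many open intervals, the \emph{chambers}. By Lemma \ref{atoms}(b), $\rho_t(A)$ has constant nonzero sign on each chamber, for every atom $A$. So stability for the class $v$ depends only on the chamber.

Fix a critical value $t_d>\frac16$, and take $t_+>t_d>t_-$ in the two adjacent chambers. Write
$$X^+=X_d,\qquad X^-=\{\bD A\mid A\in X_d\}\cong X_d,$$
so that $\rho_{t_\pm}$ is positive on $X^\pm$ and negative on $X^\mp$.

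\begin{pro}\label{wall}
An object $E$ of class $v$ is $t_\pm$-stable and not $t_\mp$-stable if and only if it is a non-split extension
$$0\to A\to E\to B\to0\qquad\text{with }A\in X^\pm,\ B\in X^\mp.$$
\end{pro}

\begin{proof}
If $E$ is $t_\pm$-stable and not $t_\mp$-stable, it contains an atom $A$ with $\rho_{t_\mp}(A)<0<\rho_{t_\pm}(A)$. By Lemma \ref{atoms}(b), $\rho_{t_d}(A)=0$ and $A\in X^\pm$. A nonzero null subobject of $B=E/A$ would pull back to an atom $A'\subset E$ with $\rho_{t_d}(A')<0$, and hence $\rho_{t_\pm}(A')<0$. This is impossible, so $B$ is an atom. Since $\rho_t(B)=-\rho_t(A)$, it lies in $X^\mp$.

Conversely, such an extension is pure of class $v$, and $A$ destabilizes it at $t_\mp$. Suppose an atom $A'\subset E$ has $\rho_{t_\pm}(A')<0$. Then $\rho_{t_d}(A')\le0=\rho_{t_d}(B)$. By Schur's lemma at $t_d$, the map $A'\to B$ is an isomorphism or zero. In the first case the extension splits. In the second, $A'\subset A$ contradicts the $t_\pm$-stability of $A$.
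\end{proof}

\begin{pro}\label{bundles}
The extensions in Proposition \ref{wall} are the fibers of a perfect complex on $S\times\bP^\pm$, where $\bP^+$ and $\bP^-$ are dual $\bP^{n-1}$-bundles over $X^+\times X^-$. Here
$$n=\frac{H^2}2+2-q-2d\ge2\qquad\text{and}\qquad\dim\bP^\pm=(H^2+2)-(n-1).$$
\end{pro}

\begin{proof}
Let $A\in X^\pm$ and $B\in X^\mp$. Schur's lemma at $t_d$ gives $\Hom(A,B)=\Hom(B,A)=0$. By Serre duality, $\Ext^i(B,A)=0$ for $i\ne1$, and $\Ext^1(B,A)$ is dual to $\Ext^1(A,B)$. By Riemann--Roch its dimension is $n$. So the spaces $\Ext^1(B,A)$ form a vector bundle over $X^+\times X^-$, compatibly with base change. Let $\bP^\pm$ be its bundle of lines. If $\mathsf A,\mathsf B$ denote the universal objects pulled back to $S\times\bP^\pm$, the required complex is the cone of the tautological map $\mathsf B\otimes\cO_{\bP^\pm}(-1)[-1]\to\mathsf A$.

Finally, $\dim\bP^\pm=2(2d+q)+n-1=H^2+3-n$. The inequality $t_d>\frac16$ means $d<H^2/9$, so $n>\frac5{18}H^2+2-q>1$.
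\end{proof}

\section{Families}

All base schemes are locally of finite type over $\bC$.

\begin{defi}
A \emph{family} over $T$ is a perfect complex $\cE$ on $S\times T$. It is a \emph{flat family of $t$-stable objects} if its derived restriction $\cE_x$ to $S\times\{x\}$ is $t$-stable for every closed point $x\in T$.
\end{defi}

This agrees with \cite{AB}, since a bounded coherent complex with bounded derived fibers is perfect. As always, the functor of isomorphism classes of families is sheafified in the \'etale topology. In particular, families that differ by a line bundle from $T$ are identified.

Call $E$ \emph{simple} if $\Hom(E,E)=\bC$ and $\Ext^i(E,E)=0$ for $i<0$. Stable objects are simple. The following holds on any smooth projective variety.

\begin{quoted}[Inaba \cite{Ina02}, Lieblich {\cite[\S\S3.1, 4.3]{Lie06}}]
The sheafified functor of families of simple objects is represented by an algebraic space $\Spl$, locally of finite type over $\bC$, and the stack of such families is a $\mathbb G_m$-gerbe over $\Spl$. For a family $\cE$ over $\Spec R$ and an $R$-module $N$, the deformations of $\cE$ to the trivial square-zero extension $R\oplus N$ are naturally classified by $\Ext^1(\cE,\cE\otimes^L_RN)$.
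\end{quoted}

Thus there is a universal family on the gerbe, on which $\mathbb G_m$ acts by scalars. In other words, universal families exist \'etale locally on $\Spl$ and glue up to scalars. This is what is meant by a \emph{twisted} universal family.

We will use one standard fact repeatedly. Let $\cE,\cE'$ be families over $T$, and let $\pi:S\times T\to T$ be the projection. Then $R\pi_*R\cHom(\cE,\cE')$ is perfect and commutes with base change. So near a closed point $x$ it is represented by a \emph{minimal complex} $(G^\bullet,\partial)$ of free modules, meaning one with
$$\rk G^i=\dim\Ext^i(\cE_x,\cE'_x).$$
In particular, $\dim\Hom(\cE_x,\cE'_x)$ is upper semicontinuous.

\begin{pro}\label{manifold}
For non-critical $t>\frac16$, the flat families of $t$-stable objects of class $v$ are represented by an open subspace $\cM_t\subset\Spl$. It is separated, and smooth of pure dimension $H^2+2$.
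\end{pro}

\begin{proof}
\textbf{Open.} The class of $\cE_x$ is locally constant, so we check the conditions of Proposition \ref{criterion}. Being two-term fails along a closed subset of $S\times T$, whose image in $T$ is closed. Away from that image, $\cH^0(\cE)$ commutes with base change, so $\rk\cH^0(\cE_x)$ is upper semicontinuous. Conditions (ii) and (iii) fail along closed subsets of $\Pic^0(S)\times T$ and of $X_d\times T$ for $d\le k$. These too have closed images in $T$.

\smallskip
\textbf{Separated.} Let $\cE,\cE'$ be two flat families of $t$-stable objects of class $v$ over $T$. We must show that the pullback of the diagonal of $\cM_t$ is a closed subscheme of $T$. This is a local question, so take a minimal complex. It starts in degree $0$, and $\rk G^0\le1$ by Schur's lemma. A map $\cE\to\cE'$ over an affine $T$-scheme is a section $f$ of the pullback of $G^0$ with $\partial f=0$. By Schur's lemma again, it is an isomorphism exactly when $f$ vanishes nowhere. So the pullback of the diagonal is empty if $G^0=0$, and otherwise is the zero scheme of $\partial:G^0\to G^1$.

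\smallskip
\textbf{Smooth.} Let $\Spec R\to\cM_t$ be a small \'etale neighborhood of a point $E$, with universal family $\cE$. A minimal complex for the pair $\cE,\cE$ has the form
$$R\to R^m\to R,\qquad m=2-\chi(E,E)=H^2+2.$$
The identity of $\cE$ is a cocycle that generates $G^0$, so the first differential vanishes. By relative Serre duality, the dual of $G^\bullet$, placed in degrees $0,1,2$, is another minimal complex for the same pair. So the second differential vanishes too. Therefore
$$\Hom_R(\Omega_R,N)=\Ext^1(\cE,\cE\otimes_R^LN)=N^m,$$
naturally in the finite $R$-module $N$. Thus $\Omega_R$ is free of rank $m$. In characteristic zero, this means that $R$ is smooth of dimension $m$ \cite[Tag 04QN]{Sta}.
\end{proof}

\begin{rem}
The separatedness argument is the usual one for stable sheaves. Smoothness is due to Mukai \cite{Muk84} for sheaves and to Inaba \cite{Ina11} for complexes, and both also construct a symplectic form. The proof above is a variant of the $T^1$-lifting argument \cite{Ran92}.
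\end{rem}

\section{Compactness}

By Proposition \ref{manifold}, the complex points of $\cM_t$ form a Hausdorff complex manifold. In this section we use its classical topology.

\begin{lem}\label{ends}
Let $M$ and $M'$ be Hausdorff complex manifolds with an open subset $U$ in common. Suppose that $P=M\setminus U$ and $P'=M'\setminus U$ are nonempty, compact, nowhere dense analytic subsets, and that $P$ is connected. If $M$ is compact, then so is $M'$.
\end{lem}

\begin{proof}
Choose a compact neighborhood $N$ of $P'$ in $M'$. Its boundary $\partial N$ is a compact subset of $U$, so it is also closed in $M$. Let $V$ be the connected component of $M\setminus\partial N$ containing $P$. Removing a nowhere dense analytic subset does not disconnect a complex manifold, so $V\setminus P$ is connected.

The set $M\setminus V$ is a compact subset of $U$, so it is closed in $M'$. Its complement $(V\setminus P)\cup P'$ is then a neighborhood of $P'$ in $M'$. So is $N$, and $P'$ is nonempty and nowhere dense, so $V\setminus P$ meets $N$. Being connected and disjoint from $\partial N$, the set $V\setminus P$ lies in $N$. Hence
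$$M'=N\cup(M\setminus V)$$
is a union of two compact sets.
\end{proof}

\begin{rem}
This is an elementary statement about ends in the sense of Freudenthal \cite{Fre31}. We claim as new only its use for crossing walls.
\end{rem}

\begin{thm}[Arcara--Bertram]\label{main}
For every non-critical $t>\frac16$, the functor of flat families of $t$-stable objects of class $(0,H,H^2/2)$ is represented by a smooth, proper algebraic space $\cM_t$ of dimension $H^2+2$. The universal family $\cU_t$ on $S\times\cM_t$ is a (possibly twisted) coherent sheaf.
\end{thm}

\begin{proof}
Proposition \ref{manifold} gives everything except properness and the last sentence. We show, one chamber at a time, that
\begin{equation}\tag{$*$}
\cM_t\text{ is compact, and the points that are sheaves are dense in it.}
\end{equation}

\textbf{Step 1: The first chamber.} For $t>\frac12$, the points of $\cM_t$ are the sheaves of Corollary \ref{large}. A nonzero subsheaf of such a sheaf again has $c_1=H$. So these are exactly the Gieseker-semistable sheaves of class $v$, and all of them are stable. Thus $\cM_t$ is Simpson's moduli space, which is projective \cite{Sim94}, \cite[\S4.3]{HL}.

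\smallskip
\textbf{Step 2: Crossing a wall.} Assume $(*)$ for $t_+$. Inside $\Spl$, put
$$M=\cM_{t_+},\qquad M'=\cM_{t_-},\qquad U=M\cap M'.$$
By Propositions \ref{wall} and \ref{bundles}, the complements of $U$ are the images of morphisms $\bP^+\to M$ and $\bP^-\to M'$. The $\bP^\pm$ are nonempty, connected projective varieties of dimension less than $H^2+2$. So Lemma \ref{ends} applies, and $M'$ is compact. Sheaves are dense in $U$, which is dense in $M'$. This proves $(*)$ for $t_-$.

\smallskip
\textbf{Step 3: Conclusion.} Being compact, $\cM_t$ is covered by finitely many affine \'etale charts, so it is of finite type. A separated algebraic space of finite type over $\bC$ is proper if it is compact in the classical topology. (For schemes this is \cite[XII, 3.2]{SGA1}, and Chow's lemma \cite[IV.3.1]{Knu71} reduces to that case.)

Now restrict $\cU_t$ to a connected \'etale chart $T$. By Proposition \ref{criterion}(i), it is locally a complex of vector bundles in degrees $-1$ and $0$ on the integral scheme $S\times T$. So $\cH^{-1}(\cU_t)$ is torsion-free. By $(*)$, some point of $T$ corresponds to a torsion sheaf on $S$, so the complex is exact on a nonempty open subset of $S\times T$. Hence $\cH^{-1}(\cU_t)=0$, and $\cU_t$ is a sheaf.
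\end{proof}

\section{Mukai Flops}

Now that the spaces on both sides of a wall exist, we can compare them without contracting or descending anything. The elementary modification below is the one in \cite[\S5]{AB}. The computation of its fibers is standard for sheaves; see \cite{EG95,FQ95}.

Fix $t_d>\frac16$, and write $M^\pm=\cM_{t_\pm}$ and $U=M^+\cap M^-$. Let $I$ be the incidence divisor in the fiber product of the dual bundles $\bP^+$ and $\bP^-$.

\begin{thm}[Arcara--Bertram]\label{flop}
The maps $\bP^\pm\to M^\pm$ are closed embeddings. The identity of $U$ extends to an isomorphism between the blow-ups $\widetilde M^\pm$ of $M^\pm$ along $\bP^\pm$, and the common exceptional divisor is $I$ with its two projections. That is, $M^-$ is the Mukai flop of $M^+$ along $\bP^+$.
\end{thm}

\begin{proof}
Everything is symmetric in the two signs, so we work with $M^+$.

\smallskip
\textbf{Step 1: The embedding.} Let $T$ be $\Spec\bC$ or $\Spec\bC[z]/(z^2)$. Two $T$-points of $\bP^+$ with the same image in $M^+$ give triangles $\mathsf A\to\cE\to\mathsf B$ and $\mathsf A'\to\cE\to\mathsf B'$. We have $\Hom(\mathsf A,\mathsf B')=0$, since this holds on the closed fiber. So the identity of $\cE$ extends to a map of triangles. The maps $\mathsf A\to\mathsf A'$ and $\mathsf B\to\mathsf B'$ are nonzero on the closed fiber, hence are isomorphisms. So the two points lie over the same $T$-point of $X^+\times X^-$, and their extension classes differ by a unit. They therefore coincide, and the proper map $\bP^+\to M^+$ is a closed embedding.

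\smallskip
\textbf{Step 2: The normal spaces.} Take a point $0\to A\xrightarrow{i}E\xrightarrow{p}B\to0$ of $\bP^+$, with class $\epsilon\in\Ext^1(B,A)$. Consider
$$\kappa:\Ext^1(E,E)\to\Ext^1(A,E)\to\Ext^1(A,B),\qquad\kappa(\xi)=p\,\xi\,i.$$
The first arrow is onto, because $\Ext^2(B,E)\to\Ext^2(E,E)$ is dual to the isomorphism $\Hom(E,E)\to\Hom(E,B)=\bC p$. The image of the second is the kernel of $\epsilon:\Ext^1(A,B)\to\Ext^2(A,A)=\bC$, which is the hyperplane $\epsilon^\perp$. If $\xi$ is tangent to $\bP^+$, then $i$ deforms along $\xi$, so $\xi i$ factors through $i$ and $\kappa(\xi)=0$. Since $\bP^+$ has codimension $n-1$, the map $\kappa$ identifies its normal space at $E$ with $\epsilon^\perp$.

\smallskip
\textbf{Step 3: The map $\widetilde M^+\to M^-$.} Let $D\subset\widetilde M^+$ be the exceptional divisor and $j:S\times D\to S\times\widetilde M^+$ the inclusion. Work \'etale locally on $\widetilde M^+$. The pullback $\cU$ of the universal family restricts on $S\times D$ to the universal extension, so there is a map $\cU\to j_*\mathsf B$. Complete it to a triangle $\cU'\to\cU\to j_*\mathsf B$. We claim that the fiber of $\cU'$ at the point of $D$ given by a normal vector $\xi$ is the extension
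$$0\to B\to E'\to A\to0\qquad\text{of class }\pm\kappa(\xi).$$

To see this, restrict to a smooth affine curve that meets $D$ transversally at that point, with local parameter $z$. Represent $\cU\to j_*B$ by a termwise surjective map from a bounded above complex $\cV$ of vector bundles, with kernel $\cV'$. Then $E=\cV/z\cV$, $A=\cV'/z\cV$ and $E'=\cV'/z\cV'$. The tangent vector $\xi$ of the curve is the class of
$$0\to E\xrightarrow{\ z\ }\cV/z^2\cV\to E\to0 .$$
Pulling back along $i$ gives $\cV'/z^2\cV$, and then pushing out along $p$ gives $\cV'/z\cV'$. This proves the claim.

By Proposition \ref{wall}, all fibers of $\cU'$ are $t_-$-stable. The resulting local maps to $M^-$ are the identity on the dense set $U$, so they glue.

\smallskip
\textbf{Step 4: The comparison.} The map $\widetilde M^+\to M^+\times M^-$ is the diagonal on $U$. It sends each fiber of $D\to\bP^+$ linearly onto the corresponding hyperplane $\bP(\epsilon^\perp)$ in a fiber of $\bP^-$. The blow-down only identifies points of such a fiber, and only kills vectors tangent to one. So the map is injective on points and on tangent vectors. It is thus an isomorphism onto the closure of $U$ in $M^+\times M^-$, and it takes $D$ to $I$. The same holds for $\widetilde M^-$.
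\end{proof}

\begin{rem}
On a principally polarized abelian surface, which we excluded, the only wall is $t_0=\frac12$, and $n=1$. By Step 1, each $\bP^\pm$ is then a connected component of $M^\pm$. So $M^-$ is trivially compact, but its universal family is not a sheaf.
\end{rem}

\section{Universal Sheaves on K3 Surfaces}

It remains to decide when the twist in Theorem \ref{main} can be removed. Obstructions of this kind go back to Mestrano and Ramanan \cite{MR85}. Mattei and Meinsma \cite{MM24} have computed them for moduli spaces of sheaves on K3 surfaces in general. Our case has a direct proof.

\begin{pro}\label{twist}
Let $S$ be a K3 surface with $\Pic(S)=\bZ[H]$ and $H^2=2g-2$, and let $t>\frac16$ be non-critical. There is an untwisted universal family on $S\times\cM_t$ if and only if $g=2$.
\end{pro}

\begin{proof}
Objects of class $v$ have Euler characteristic $g-1$. So if $g=2$, scalars act trivially on $\cU_t\otimes\pi^*(\det R\pi_*\cU_t)^{-1}$, and this sheaf descends from the gerbe to $S\times\cM_t$.

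Now let $g\ge3$, and suppose there is an untwisted universal family. Let $\cC\to W$ be the family of smooth curves in $|H|$, and $J\to W$ its relative Picard scheme of degree $2g-2$. This is a smooth, irreducible open subset of the moduli space of the first chamber. Each wall removes a nowhere dense set, so $J\cap\cM_t$ is dense in $J$. Over it, the universal family gives a Poincar\'e line bundle. Extend this to a line bundle $\cP$ on the smooth variety $\cC\times_WJ$. The classifying map of $\cP$ is the identity on a dense open subset of $J$, so $\cP$ is still a Poincar\'e bundle.

Define $\delta:\cC\times_W\cC\to J$ by $\delta(y,z)=\cO_C(H+y-z)$. On the triple fiber product, with coordinates $(x,y,z)$, we have
$$(1\times\delta)^*\cP\cong\cO(H_x+\Delta_{xy}-\Delta_{xz})\otimes N$$
for a line bundle $N$ on $\cC\times_W\cC$. Fix a curve $C$ and a point $x\in C$, and let $\Theta$ be the restriction of $\cP$ to $\{x\}\times\Pic^{2g-2}(C)$. Then on $C\times C$,
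$$\delta^*\Theta\cong\big(\cO_C(x)\boxtimes\cO_C(-x)\big)\otimes N .$$
Inversion and translations act trivially on the second cohomology of a Jacobian, so $\delta^*\Theta$ has the same degree on the two factors. Hence the two degrees of $N$ differ by $2$.

On the other hand, $H$ is very ample, since it generates $\Pic(S)$ and $H^2\ge4$ \cite{SD74}. So the complement of the diagonal in $\cC\times_W\cC$ is open in a $\bP^{g-2}$-bundle over the complement of the diagonal in $S\times S$. It follows that $\Pic(\cC\times_W\cC)$ is generated by $H_y$, $H_z$, $\cO_{|H|}(1)$ and $\Delta_{yz}$. Their bidegrees on $C\times C$ are
$$(2g-2,0),\qquad(0,2g-2),\qquad(0,0),\qquad(1,1).$$
So $2g-2$ divides $2$, a contradiction.
\end{proof}

\begin{thebibliography}{MYY14}

\bibitem[AB]{AB} D. Arcara and A. Bertram, \emph{Bridgeland-stable moduli spaces for $K$-trivial surfaces}, with an appendix by M. Lieblich, J. Eur. Math. Soc. 15 (2013), 1--38. Statements and numbering refer to the arXiv version of August 2007.

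\bibitem[AHH23]{AHH23} J. Alper, D. Halpern-Leistner and J. Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. 234 (2023), 949--1038.

\bibitem[AP06]{AP06} D. Abramovich and A. Polishchuk, \emph{Sheaves of $t$-structures and valuative criteria for stable complexes}, J. Reine Angew. Math. 590 (2006), 89--130.

\bibitem[BM14]{BM14} A. Bayer and E. Macr\`\i, \emph{Projectivity and birational geometry of Bridgeland moduli spaces}, J. Amer. Math. Soc. 27 (2014), 707--752.

\bibitem[BMT14]{BMT14} A. Bayer, E. Macr\`\i\ and Y. Toda, \emph{Bridgeland stability conditions on threefolds I: Bogomolov--Gieseker type inequalities}, J. Algebraic Geom. 23 (2014), 117--163.

\bibitem[Bri08]{Bri08} T. Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. 141 (2008), 241--291.

\bibitem[EG95]{EG95} G. Ellingsrud and L. G\"ottsche, \emph{Variation of moduli spaces and Donaldson invariants under change of polarization}, J. Reine Angew. Math. 467 (1995), 1--49.

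\bibitem[FQ95]{FQ95} R. Friedman and Z. Qin, \emph{Flips of moduli spaces and transition formulas for Donaldson polynomial invariants of rational surfaces}, Comm. Anal. Geom. 3 (1995), 11--83.

\bibitem[Fre31]{Fre31} H. Freudenthal, \emph{\"Uber die Enden topologischer R\"aume und Gruppen}, Math. Z. 33 (1931), 692--713.

\bibitem[HL]{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[HR25]{HR25} D. Halpern-Leistner and A.-A. Robotis, \emph{The space of augmented stability conditions}, arXiv:2501.00710.

\bibitem[HRS96]{HRS96} D. Happel, I. Reiten and S. Smal\o, \emph{Tilting in abelian categories and quasitilted algebras}, Mem. Amer. Math. Soc. 120 (1996), no. 575.

\bibitem[Ina02]{Ina02} M. Inaba, \emph{Toward a definition of moduli of complexes of coherent sheaves on a projective scheme}, J. Math. Kyoto Univ. 42 (2002), 317--329.

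\bibitem[Ina11]{Ina11} M. Inaba, \emph{Smoothness of the moduli space of complexes of coherent sheaves on an abelian or a projective K3 surface}, Adv. Math. 227 (2011), 1399--1412.

\bibitem[Knu71]{Knu71} D. Knutson, \emph{Algebraic spaces}, Lecture Notes in Math. 203, Springer, 1971.

\bibitem[Lie06]{Lie06} M. Lieblich, \emph{Moduli of complexes on a proper morphism}, J. Algebraic Geom. 15 (2006), 175--206.

\bibitem[LLL26]{LLL26} C. Li, Zhiyu Liu, Ziqi Liu, E. Macr\`\i, A. Perry, P. Stellari and X. Zhao, \emph{Stability conditions and moduli spaces on projective families}, arXiv:2607.28411.

\bibitem[MM24]{MM24} D. Mattei and R. Meinsma, \emph{Obstruction classes for moduli spaces of sheaves and Lagrangian fibrations}, arXiv:2404.16652.

\bibitem[MR85]{MR85} N. Mestrano and S. Ramanan, \emph{Poincar\'e bundles for families of curves}, J. Reine Angew. Math. 362 (1985), 169--178.

\bibitem[Muk84]{Muk84} S. Mukai, \emph{Symplectic structure of the moduli space of sheaves on an abelian or K3 surface}, Invent. Math. 77 (1984), 101--116.

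\bibitem[MY26]{MY26} Y. Mizuno and T. Yoshida, \emph{Projectivity of Bridgeland moduli spaces}, arXiv:2612.36353.

\bibitem[MYY14]{MYY14} H. Minamide, S. Yanagida and K. Yoshioka, \emph{Some moduli spaces of Bridgeland's stability conditions}, Int. Math. Res. Not. (2014), 5264--5327.

\bibitem[NTT26]{NTT26} H. Nuer, T. Tajakka and S. Tirabassi, \emph{Projectivity of Bridgeland moduli spaces on twisted varieties}, arXiv:2612.35369.

\bibitem[Ran92]{Ran92} Z. Ran, \emph{Deformations of manifolds with torsion or negative canonical bundle}, J. Algebraic Geom. 1 (1992), 279--291.

\bibitem[SD74]{SD74} B. Saint-Donat, \emph{Projective models of K3 surfaces}, Amer. J. Math. 96 (1974), 602--639.

\bibitem[SGA1]{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[Sim94]{Sim94} C. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I}, Publ. Math. IH\'ES 79 (1994), 47--129.

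\bibitem[Sta]{Sta} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Tod08]{Tod08} Y. Toda, \emph{Moduli stacks and invariants of semistable objects on K3 surfaces}, Adv. Math. 217 (2008), 2736--2781.

\end{thebibliography}

\end{document}
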